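\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A short proof of the blow-up profile estimates for the\\
parabolic-elliptic Keller-Segel system in dimensions $n\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Souplet and Winkler proved that radially decreasing blow-up solutions of the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$ satisfy $u(x,t)\le C|x|^{-2}$. They also showed that the final profile obeys the matching lower bound when the mass in each centered ball is nondecreasing in time.

We give a shorter proof of these results, in a ball and in the whole space. The upper estimate comes from the inequality $1/u\ge 1/w+\eps|x|^2$, where $w$ is the mean of $u$ over the centered ball of radius $|x|$. The functions $1/u$ and $1/w$ solve almost the same equation, and the inequality is checked at a single minimum point. This replaces the nonlocal maximum principle argument of the original proof. The lower estimate then follows from an integrating factor.
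\end{abstract}

\section{Introduction and main results}

Let $n\ge3$ and let $\Omega$ be either a ball $B_R\subset\R^n$ or the whole space, in which case we put $R=\infty$. We are interested in radial solutions of the Keller-Segel-Patlak system
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\[1mm]
0=\Delta v+u-\mu, & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
Here $\mu=|\Omega|^{-1}\int_\Omega u_0$ if $R<\infty$. If $R=\infty$, then $\mu=0$ and there is no boundary condition. Throughout,
\begin{equation}\label{data}
0\le u_0\in L^\infty(\Omega)\ \text{ is radial, nonincreasing in $r=|x|$, and nonconstant.}
\end{equation}
The system describes cells of density $u$ attracted by a signal $v$ which they produce. We write $T$ for the existence time of the maximal classical solution (see Proposition~\ref{local}).

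Large data lead to $T<\infty$ (see, e.g., \cite{JL,Sen,SW}), and the form of the singularity depends on the dimension. In the plane, a Dirac mass is created \cite{HV}. For $n\ge3$ there are self-similar solutions whose final profile is a multiple of $|x|^{-2}$, and is thus locally integrable \cite{HMV,BCKSV,Sen}. Souplet and Winkler \cite{SW} discovered that this order of singularity is shared by general radially decreasing solutions.

The aim of this note is to give a simple proof of their results, which are Theorems~\ref{upper}--\ref{spacetime} below. As in \cite{SW}, the blow-up set $B(u_0)$ consists of those $x_0\in\overline\Omega$ for which $u+|\nabla v|$ is unbounded in every neighborhood of $(x_0,T)$. We fix a radius $\rho$ as follows:
\[
\rho=R\ \text{ if }\Omega=B_R,\qquad \rho\in(0,\infty)\text{ arbitrary if }\Omega=\R^n.
\]
The main result is the upper estimate.

\begin{theo}\label{upper}
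Let $n\ge3$, and assume \eqref{data} and $T<\infty$. If $\Omega=\R^n$, assume also that $B(u_0)\ne\R^n$. Then $B(u_0)=\{0\}$ and, for some $C>0$,
\begin{equation}\label{up}
u(x,t)\le C|x|^{-2},\qquad 0<|x|\le\rho,\ 0<t<T.
\end{equation}
The limit $U(x)=\lim_{t\to T}u(x,t)$ exists at every $x\in\overline\Omega\setminus\{0\}$ and in $L^1(B_\rho)$, and $U(x)\le C|x|^{-2}$ for $0<|x|\le\rho$.

If $\Omega=\R^n$, the condition $B(u_0)\neq\R^n$ holds whenever $u_0(x)\to0$ as $|x|\to\infty$, and in particular whenever $u_0\in L^1(\R^n)$.
\end{theo}

The lower estimate concerns data whose initial flux points inward:
\begin{equation}\label{flux}
u_0\in C^1(\overline\Omega),\qquad
r^{n-1}u_{0,r}(r)+u_0(r)\int_0^r(u_0(s)-\mu)s^{n-1}\,ds\ge0,\quad 0<r<R.
\end{equation}

\begin{theo}\label{lower}
In the situation of Theorem~\ref{upper}, assume \eqref{flux}. Then, for some $K'>0$,
\begin{equation}\label{low}
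u(x,t)\ge\Bigl(\frac1{u(0,t)}+K'|x|^2\Bigr)^{-1},\qquad |x|\le\rho,\ 0<t<T.
\end{equation}
In particular, $U(x)\ge (K')^{-1}|x|^{-2}$ for $0<|x|\le\rho$.
\end{theo}

The third result is a space-time refinement of \eqref{up}. Blow-up is called of type~I if $(T-t)\|u(t)\|_\infty$ remains bounded as $t\to T$.

\begin{theo}\label{spacetime}
In the situation of Theorem~\ref{upper}, for each $t_0\in(0,T)$ there is $K>0$ such that
\begin{equation}\label{st}
u(x,t)\le\Bigl(\frac1{u(0,t)}+K|x|^2\Bigr)^{-1},\qquad |x|\le\rho,\ t_0\le t<T.
\end{equation}
If blow-up is of type~I, then $u(x,t)\le C(T-t+|x|^2)^{-1}$ for $|x|\le\rho$ and $0<t<T$.
\end{theo}

By \cite{MS}, blow-up is of type~I when $\Omega=\R^n$, $3\le n\le9$ and $B(u_0)\ne\R^n$, so the last assertion applies in that case.

All three theorems will be deduced from one inequality. If $w(r,t)$ is the mean of $u(\cdot,t)$ over $B_r$, we shall show that for some $\kappa>0$,
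\begin{equation}\label{key}
\frac1{u(r,t)}-\frac1{w(r,t)}\ge\kappa r^2,\qquad 0\le r\le\rho/2,\ t_0\le t<T.
\end{equation}

\section{Remarks and discussion}

\quad\ (i) The upper estimate is proved in \cite{SW} by adapting the method of Friedman and McLeod \cite{FM} to the function $w_r+\eps rw^2$. After a lengthy computation, its equation contains a term whose sign depends on the size of $r^2w$, which is the quantity to be estimated. That term is rewritten as an integral of the auxiliary function. The resulting nonlocal inequality is handled by continuation in time, and a final integration in $r$ gives the bound.

We keep the general plan of \cite{FM,SW}, which is to propagate a quantitative form of radial monotonicity from the parabolic boundary of a fixed cylinder. The new ingredient is the choice of $1/u-1/w$, which we have not found in the literature. With this choice the argument is pointwise, and its conclusion \eqref{key} is already a bound for $u$.

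\smallskip
(ii) The choice is suggested by the system without diffusion. Along the trajectories $\dot r=v_r$ of that system, both $1/u$ and $1/w$ solve $\dot y=\mu y-1$. Their difference therefore does not decrease, while $r^2$ decreases at a relative rate of order $w$. The proof shows that this gain absorbs the effect of diffusion, because $u\le w$.

\smallskip
(iii) The lower bound for $U$ is obtained in \cite{SW} from a gradient estimate for $w$, the study of a moving level set of $w$, and an averaging argument which passes from $w$ to $u$. Chabi and Souplet \cite[Theorem~2.4]{CS} developed this approach into a space-time estimate of the form \eqref{low}, in $\R^n$ and in a ball with other boundary conditions. So \eqref{low} is not a new type of estimate, but here a single integration replaces those three steps.

\smallskip
(iv) Finer asymptotics are known under further assumptions. Bai and Zhou \cite{BZ} proved, for a large class of data in $\R^n$, that $|x|^2U(x)$ has a limit at the origin. For type~I solutions, Chabi and Souplet \cite{CS} showed that the limit is positive and that $u$ is asymptotically self-similar in the original variables. These works rely on zero number arguments, and they quote the upper estimate from \cite{SW}.

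\smallskip
(v) Estimate \eqref{st} is stated in \cite[Theorem~1.3]{SW} for $0<t<T$, and proved there for $T/2\le t<T$. Some restriction is necessary: if $u_0$ is continuous and constant near the origin, letting $t\to0$ in \eqref{st} forces $K=0$. With a multiplicative constant on the right-hand side, \eqref{st} does hold on all of $(0,T)$, since $u(x,t)\le u(0,t)\le C$ for $t\le T/2$.

\medskip
Section~3 contains the local theory and the equations for $w$. The upper estimates are proved in Section~4 and the lower estimate in Section~5.

\section{Preliminary results}

Apart from linear parabolic theory, the proofs take for granted only the following standard facts, which specify the solution under study. They are recorded in this form in \cite[Proposition~3.1]{SW}. See \cite{CW} for the existence argument, and \cite[Proposition~5.1 and Appendix]{CS} for a detailed treatment of the whole space case.

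\begin{prop}\label{local}
Assume \eqref{data}. Problem \eqref{KS} has a unique maximal radial classical solution, with $v$ determined up to a function of $t$. The function $u$ is nonnegative, nonincreasing in $r$, and bounded on $\overline\Omega\times(0,\tau)$ for each $\tau<T$. Moreover $u(t)\to u_0$ in $L^1_{loc}(\overline\Omega)$ as $t\to0$. If $T<\infty$, then $u(0,t)=\|u(t)\|_\infty\to\infty$ as $t\to T$.
\end{prop}

The averaged mass is a classical tool for this problem \cite{BCKSV,GP,SW}. We normalize it as a true mean, so that our $w$ is $n$ times the function used in \cite{SW}:
\begin{equation}\label{defw}
w(r,t)=\frac n{r^n}\int_0^r u(s,t)s^{n-1}\,ds=n\int_0^1u(\sigma r,t)\sigma^{n-1}\,d\sigma,
\qquad b=\frac rn(w-\mu).
\end{equation}
The function $w$ is continuous up to $t=0$ for $r>0$, and we write $w_0=w(\cdot,0)$. As usual, $\Delta=\partial_r^2+\frac{n-1}r\partial_r$ on radial functions.

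\begin{prop}\label{eqs}
For $0<r<R$ and $0<t<T$ we have $v_r=-b$ and
\begin{gather}
rw_r=n(u-w)\le0,\qquad \mu\le w\le u(0,t),\label{wr}\\
w_t=\frac nr(u_r+bu)=w_{rr}+\frac{n+1}rw_r+u(w-\mu).\label{wt}
\end{gather}
If $R<\infty$, then $w(R,t)=\mu$. Furthermore,
\begin{align}
u_t&=\Delta u+bu_r+u(u-\mu),\label{equ}\\
w_t&=\Delta w+bw_r+w(w-\mu)+\frac2rw_r.\label{eqw}
\end{align}
\end{prop}

\begin{proof}
Integration of the equation for $v$ over $B_r$ gives $v_r=-b$. This yields \eqref{equ}, and also $w(R,t)=\mu$ if $R<\infty$. The identity in \eqref{wr} comes from differentiating \eqref{defw}, and the inequalities follow from the monotonicity of $u$.

Integration of the equation for $u$ over $B_r$ gives the first equality in \eqref{wt}. For the second, differentiate $nu=nw+rw_r$ to get $nu_r=rw_{rr}+(n+1)w_r$. Finally, \eqref{wr} shows that $u(w-\mu)=w(w-\mu)+bw_r$, whence \eqref{eqw}.
\end{proof}

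By \eqref{defw}, $w$ is as regular as $u$. The strong maximum principle and interior Schauder estimates, applied to \eqref{equ}, thus show that $u$ and $w$ are positive and smooth in $\Omega\times(0,T)$.

The next fact is needed only for Theorem~\ref{lower}. It rests on the usual comparison argument (cf.\ \cite{GP} and \cite[Proposition~3.5]{SW}), which we write so as to cover both domains.

\begin{prop}\label{monot}
If \eqref{data} and \eqref{flux} hold, then $w_t\ge0$.
\end{prop}

\begin{proof}
Let $(\underline u,\underline w)$ be either $(u_0,w_0)$ or $(u,w)$. Condition \eqref{flux} says that $w_0$ is a stationary subsolution of \eqref{wt}. Fix $h\ge0$ and $\tau>0$ with $\tau+h<T$, and set $z(r,t)=\underline w(r,t)-w(r,t+h)$. We claim that $z(\cdot,0)\le0$ implies $z\le0$ for $t\le\tau$.

By \eqref{wr} and \eqref{wt}, with $w$ evaluated at time $t+h$,
\begin{equation}\label{eqz}
z_t-z_{rr}-\frac{n+1}rz_r\le\underline u\,z+(w-\mu)\Bigl(z+\frac rnz_r\Bigr).
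\end{equation}
Let $M$ bound $u$ up to time $\tau+h$. Put $\psi=\delta e^{\lambda t}(r^{-n}+r^2)$ with $\delta>0$ and $\lambda>2(n+2)+3M$. The function $z$ is bounded, and it vanishes at $r=R$ if $R<\infty$. So if $z<\psi$ fails, then $z$ touches $\psi$ from below for the first time at some $(r,t)\in(0,R)\times(0,\tau]$. At that point the left-hand side of \eqref{eqz} is at least
\[
\lambda\psi-2(n+2)\delta e^{\lambda t}\ge(\lambda-2(n+2))\psi,
\]
and the right-hand side is at most $3M\psi$. This is impossible. Letting $\delta\to0$ proves the claim.

Taking $\underline w=w_0$ and $h=0$, we obtain $w\ge w_0$. We may then take $\underline w=w$ and any $h\in(0,T)$, which gives $w(r,t)\le w(r,t+h)$.
\end{proof}

\section{Upper estimates: proof of Theorems~\ref{upper} and~\ref{spacetime}}

Fix $t_0\in(0,T)$ and let $Q=[0,\rho/2]\times[t_0,T)$.

\medskip\noindent
{\bf Step 1.} {\it Bounds away from the origin.}
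Proposition~\ref{local} gives $0\in B(u_0)$. In each of the cases considered, $w(r_1,\cdot)$ is bounded on $(0,T)$ for some $r_1>0$:
\begin{itemize}
\item If $\Omega=B_R$, take $r_1=R$.
\item If $\Omega=\R^n$ and $x_0\notin B(u_0)$, take $r_1=|x_0|$ and use $|\nabla v|=rw/n$.
\item If $\Omega=\R^n$ and $u_0\to0$ at infinity, choose $r_1$ with $w_0(r_1)<1/T$. The first equality in \eqref{wt} gives $w_t\le uw\le w^2$, so that $1/w(r_1,t)\ge1/w_0(r_1)-T>0$.
\end{itemize}
Since $w$ is nonincreasing and $r^nw$ is nondecreasing in $r$, it follows that
\begin{equation}\label{away}
u(r,t)\le w(r,t)\le C(1+r^{-n}),\qquad 0<r<R,\ 0<t<T.
\end{equation}
As $|\nabla v|=b\le rw/n$, we conclude that $B(u_0)=\{0\}$.

On compact subsets of $\overline\Omega\setminus\{0\}$, we can now regard \eqref{equ} as a linear equation whose coefficients and solution are bounded up to time $T$. The interior and boundary H\"older estimates for such equations \cite{Lieb} show that $U(x)=\lim_{t\to T}u(x,t)$ exists for all $x\in\overline\Omega\setminus\{0\}$.

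\medskip\noindent
{\bf Step 2.} {\it Strict monotonicity of $w$.}
We claim that, for some $c>0$,
\begin{equation}\label{strict}
q:=-w_r/r\ge c\quad\text{in }Q.
\end{equation}
The term $u(w-\mu)$ in \eqref{wt} is a product of nonnegative nonincreasing functions of $r$. Applying $-r^{-1}\partial_r$ to \eqref{wt}, we therefore get
\[
q_t-q_{rr}-\frac{n+3}rq_r\ge0.
\]
Since $w$ is smooth and even in $r$, so is $q$. Thus $q$ is a nonnegative radial supersolution of the heat equation in $n+4$ space variables.

As $u_0$ is nonconstant, so is $w_0$. Hence there are $t_1\in(0,t_0)$ and a ball $\tilde B\subset\R^{n+4}$, centered at $0$ and with radius in $(\rho/2,R)$, in which $q(\cdot,t_1)\not\equiv0$. Let $\underline q$ solve the heat equation in $\tilde B\times(t_1,\infty)$ with zero boundary values and initial value $q(\cdot,t_1)$. Then $q\ge\underline q$ for $t_1<t<T$. Since $\underline q$ is positive and continuous in $\tilde B\times(t_1,\infty)$, it has a positive minimum on the compact set $\overline Q$. This proves \eqref{strict}.

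\medskip\noindent
{\bf Step 3.} {\it Proof of \eqref{key}.}
Set
\[
g=\frac1u,\qquad f=\frac1w,\qquad D=g-f\ge0,\qquad \cL=\partial_t-\Delta-b\,\partial_r-\mu.
\]
Equations \eqref{equ} and \eqref{eqw} become
\[
\cL g=-1-2ug_r^2,\qquad \cL f=-1-2wf_r^2+\frac2rf_r,
\]
while \eqref{wr} gives $rf_r=n(u/w)D$. Consequently,
\begin{equation}\label{LD}
\cL D\ge-2ug_r^2-\frac2rf_r,\qquad 0\le f_r\le\frac nrD.
\end{equation}

We compare $D$ with $kr^2$, where $k=k(t)=\eps e^{-2\mu t/n}$. By \eqref{wr} and \eqref{strict},
\[
D\ge\frac{w-u}{w^2}=\frac{r^2q}{nw^2}\ge\frac{cr^2}{nw^2}\quad\text{in }Q.
\]
Now $w$ is bounded on $\{t=t_0\}$ and, by \eqref{away}, on $\{r=\rho/2\}$. We can thus fix
\[
0<\eps<\frac1{n(n+2)^2}
\]
so small that $J:=D-kr^2\ge0$ on these two parts of the boundary of $Q$. Also, $J=0$ at $r=0$.

Suppose that, for some $\tau<T$, the minimum of $J$ over $[0,\rho/2]\times[t_0,\tau]$ is negative. It is attained at a point with $0<r<\rho/2$ and $t>t_0$, where
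\[
D<kr^2,\qquad D_r=2kr,\qquad \Delta D\ge2nk,\qquad D_t\le-\frac{2\mu}nkr^2.
\]
Since $b=r(w-\mu)/n$ and $\mu D\ge0$, at this point we have
\[
\cL D\le-2nk-\frac2nkr^2w.
\]
On the other hand, \eqref{LD} gives $0\le f_r\le nkr$, hence $0\le g_r=f_r+D_r\le(n+2)kr$, and so
\[
\cL D\ge-2nk-2(n+2)^2k^2r^2u.
\]
Together, these two inequalities yield $w\le n(n+2)^2k\,u<u$, which contradicts \eqref{wr}. Therefore $J\ge0$ in $Q$, and \eqref{key} holds with $\kappa=\eps e^{-2\mu T/n}$.

\medskip\noindent
{\bf Step 4.} {\it Conclusion.}
Let $0\le r\le\rho$ and $t_0\le t<T$. By \eqref{key} and $w\le u(0,t)$,
\[
u(r,t)\le u(r/2,t)\le\Bigl(\frac1{u(0,t)}+\frac\kappa4r^2\Bigr)^{-1},
\]
which is \eqref{st}. As $u$ is bounded for $t\le t_0$, this implies \eqref{up}. It also implies the type~I estimate, since in that case $1/u(0,t)\ge c'(T-t)$ for some $c'>0$. Letting $t\to T$ in \eqref{up} gives the bound for $U$. Finally, $|x|^{-2}\in L^1(B_\rho)$ because $n\ge3$, so $u(t)\to U$ in $L^1(B_\rho)$ by dominated convergence. \qed

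\section{Lower estimate: proof of Theorem~\ref{lower}}

Let $0<r<\rho$ and $0<t<T$. Proposition~\ref{monot} and the first equality in \eqref{wt} give
\[
-\frac{u_r}u\le b\le\frac{rw}n.
\]
Set $X=r^2w/(n(n-2))$. Averaging \eqref{up} over $B_r$ and using \eqref{wr}, we find
\[
0\le X\le A:=\frac C{(n-2)^2},\qquad X_r=\frac{ru}{n-2}-\frac{rw}n.
\]
It follows that
\[
\Bigl(\frac{e^X}u\Bigr)_r=\frac{e^X}u\Bigl(X_r-\frac{u_r}u\Bigr)\le\frac{re^X}{n-2}\le\frac{e^A}{n-2}\,r.
\]
Since $X(0,t)=0$, integration from $0$ to $r$ yields
\[
\frac1{u(r,t)}\le\frac{e^{X(r,t)}}{u(r,t)}\le\frac1{u(0,t)}+\frac{e^A}{2(n-2)}\,r^2.
\]
This is \eqref{low}, which extends to $r=\rho$ by continuity. The bound for $U$ follows because $u(0,t)\to\infty$ as $t\to T$. \qed

\end{document}
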